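\documentclass[a4paper]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{enumerate}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\tg}{\tilde{\gamma}}
\DeclareMathOperator{\Mod}{Mod}

\title{Geodesics in the curve graph via Euclid's algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Bell and Webb that, on a fixed surface, tight geodesics in the curve graph can be found in polynomial time.
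Running Euclid's algorithm on each endpoint separately produces a short list of integer vectors.
We show that every term of a tight geodesic is half the sum of boundedly many of them.
The argument needs none of:
\begin{itemize}
\item the hyperbolicity of the curve graph,
\item the quasiconvexity of splitting sequences, or
\item the theory of tight filling multipaths.
\end{itemize}
\end{abstract}

\noindent\textbf{Keywords:} curve graph, tight geodesics, normal coordinates, interval exchanges.

\noindent\textbf{Mathematics Subject Classification (2020):} 57K20, 05C12, 68Q25.

\section{Introduction}

Since the work of Masur and Minsky in the late 1990s \cite{MMI, MMII}, Harvey's \emph{curve graph} $\calC(S)$ \cite{Harvey} has been a basic tool for studying the mapping class group of a surface $S$.
Its vertices are the essential simple closed curves, up to isotopy, and its edges record disjointness.
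Every vertex has infinite degree, so it is not obvious that distances can be computed at all.
Algorithms were found by Leasure \cite{Leasure}, Shackleton \cite{Shackleton}, Webb \cite{Webb} and Birman--Margalit--Menasco \cite{BMM}, among others.
In 2016 Bell and Webb gave one whose running time is polynomial in the number of digits needed to write down the two curves \cite[Theorem~1.3]{BW}.
This paper gives a simpler proof of their theorem, using a different algorithm.

\begin{theorem}[Bell--Webb]
\label{thrm:main}
On any fixed orientable surface $S$, closed or punctured, a tight geodesic in $\calC(S)$ between two given curves can be computed in polynomial time.
Hence so can a geodesic, and the distance.
\end{theorem}

The main point is the following description of tight geodesics.
Here $\calT(v)$ is the vector of intersection numbers of $v$ with the edges of a fixed ideal triangulation.

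\begin{theorem}
\label{thrm:sums}
Let $S$ be punctured.
There are a constant $W = W(S)$ and a polynomial-time procedure, assigning to each curve $c$ a set $R(c)$ of integer vectors, with the following property.
If $v$ is a term of a tight geodesic from $a$ to $b$ then $2\calT(v)$ is a sum of at most $W$ vectors from $R(a) \cup R(b)$, with repetition allowed.
\end{theorem}

So it is enough to form all such sums and run a breadth-first search on the curves that appear (Algorithm~\ref{alg:geodesic}).
The vectors in $R(c)$ play the role that continued fraction convergents play in the Farey graph.
We prove Theorem~\ref{thrm:sums} in two steps.
First, any sufficiently wide band of parallel strands of $v$ traps a strand of $a$ or $b$ (Section~\ref{sec:bands}).
Second, $v$ is made of boundedly many maximal bands of this width, and the route of each is a sum of two vectors that Euclid's algorithm finds (Section~\ref{sec:records}).

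The only earlier proof of Theorem~\ref{thrm:main} that we know is the one in \cite{BW}; Baroni's algorithm \cite{Baroni} is also polynomial in the surface, but only estimates the distance.
Bell and Webb build a quasiconvex set from train tracks, using hyperbolicity \cite{MMI} and the quasiconvexity of splitting sequences \cite{MMQ}.
They enumerate short tight paths between its points by recursively crushing and retriangulating $S$ \cite{Bell, BWApplications}.
A theorem of Webb \cite[Theorem~5.7]{Webb} then shows that these paths cover every tight geodesic.
None of these ingredients appears in our proof of Theorem~\ref{thrm:main}, and we never change triangulation.

We do borrow several ideas, although we prove what we need of them:
\begin{itemize}
\item Shackleton \cite{Shackleton} traps strands of later terms of a tight geodesic between strands of an earlier one, and closes them up at their first or second return.
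Lemma~\ref{lem:spread} is a two-sided form of his argument.
His bounds grow with the length of the geodesic.
We remove this dependence by a shortcut argument, of the kind that proves stability of contracting paths in \cite{MMI}.
Uniform finiteness results for tight geodesics in other forms are due to Bowditch \cite{BowditchTight}, Webb \cite{Webb} and Watanabe \cite{Watanabe}.
\item Our Euclidean algorithm is Rauzy induction \cite{Rauzy}, accelerated as in Agol--Hass--Thurston \cite{AHT}.
Its analysis follows Dynnikov--Wiest \cite{DW} and Erickson--Nayyeri \cite{EN}.
\item The use of maximal bands was suggested by the rectangle hulls with which Minsky and Taylor find geodesics of the arc graph inside a veering triangulation \cite{MT}.
\end{itemize}

As in \cite{BW}, computing distances lets one compute asymptotic translation lengths and Nielsen--Thurston types.
We include the short deduction in Section~\ref{sec:translation}.
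The algorithm for canonical curve systems in \cite[Section~5]{BW} uses geodesics only as a subroutine, and we do not revisit it.

The degree of our polynomial is very large and depends on $S$.
Bell and Webb remark that theirs can be taken independent of $S$.
That refinement is not part of Theorem~\ref{thrm:main} and our argument does not give it.

\subsection{Set-up}

Like Bell and Webb, we exclude spheres with at most four punctures and tori with at most one, where the problem is classical.
Until Section~\ref{sub:closed} the surface $S$ has at least one puncture.
We fix an ideal triangulation $\calT$, which has $\zeta = -3\chi(S)$ edges, and a complete hyperbolic metric of finite area.
Curves and edges are always drawn as geodesics.

A \emph{multicurve} is a non-empty union of distinct, disjoint curves.
A sequence of multicurves $v_0, \ldots, v_n$ is a \emph{geodesic multipath} if, for $i \neq j$, each component of $v_i$ is at distance $|i - j|$ from each component of $v_j$.
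In this case $v_{i-1} \cup v_{i+1}$ is connected.
Let $F(v_{i-1}, v_{i+1})$ be the subsurface it fills, that is, its regular neighbourhood together with all complementary discs and once-punctured discs.
The multipath is \emph{tight at $i$} if $v_i = \partial F(v_{i-1}, v_{i+1})$, where parallel boundary components are identified.
It is a \emph{tight geodesic} if this holds for all $0 < i < n$.

We quote two elementary facts about the distance $d$ in $\calC(S)$.
\begin{enumerate}[(F1)]
\item Any two curves satisfy $d(c, c') \leq \iota(c, c') + 1$ \cite[Lemma~1.1]{BowditchIntersection}.
\item Replacing $v_i$ by $\partial F(v_{i-1}, v_{i+1})$ in a geodesic multipath gives a geodesic multipath, which is tight at $i$ and wherever the original was tight \cite[proof of Lemma~4.5]{MMII}.
In particular any two curves are joined by a tight geodesic.
\end{enumerate}

\subsection{Complexity}

A multicurve $c$ is given by its \emph{edge vector} $\calT(c) = (\iota(c, e))_{e \in \calT}$, written in binary.
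Its size is $\|c\| = \sum_e \log_2(1 + \iota(c, e))$.
Implied constants may depend on $S$.

A non-negative integer vector determines a normal system of disjoint simple loops exactly when, on each triangle, it has even sum and satisfies the triangle inequalities.
For punctured surfaces we need one standard subroutine.
\begin{enumerate}[(F1)]
\setcounter{enumi}{2}
\item Given such a vector, one can find the vectors of the distinct components of the system in polynomial time.
If the system is a multicurve then one can also find which components border each complementary region \cite{AHT, EN}.
\end{enumerate}
For the last part, the algorithm of \cite{EN} builds a cell decomposition of bounded size with the multicurve in its $1$--skeleton.
Note that (F3) also tests adjacency: distinct curves $c$ and $c'$ are disjoint if and only if they are the components of the system with vector $\calT(c) + \calT(c')$.

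\section{Bands}
\label{sec:bands}

The aim of this section is to show that wide bands in a tight geodesic trap one of its endpoints.
(See Theorem~\ref{thrm:guided}.)

We work in the universal cover $\HH^2$.
A \emph{line} of a multicurve is a component of its preimage, and lifts of edges of $\calT$ are again called edges.
A line is \emph{between} two non-crossing lines if it equals one of them or separates them.
It then crosses every edge that they both cross.
Conversely, if three lines meet an edge in order and the middle one crosses neither of the others then it is between them.

\begin{definition}
A \emph{band} of a multicurve $v$, of \emph{width} $w \geq 2$, is a sequence $\ell_1, \ldots, \ell_w$ of lines of $v$ that are consecutive along some edge.
A line of any multicurve \emph{lies in} the band if it is between $\ell_1$ and $\ell_w$.
We say that $v$ is \emph{$w$--guided} by multicurves $a$ and $b$ if a line of $a$ or of $b$ lies in every band of $v$ of width $w$.
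\end{definition}

We often use that if two lines lie in a band then so does any line between them.

\begin{remark}
\label{rem:hyperbolic}
Let $\ell$ be a directed line and $h$ a deck transformation.
Suppose that $\ell$ and $h\ell$ cross an edge in the same direction, with $h\ell$ strictly to the left.
These lines are disjoint and share no endpoint, so $h$ maps the closed arc at infinity to the left of $\ell$ into its own interior.
Hence $h$ is hyperbolic, with attracting fixed point to the left of $\ell$ and repelling fixed point to the right.
\end{remark}

Tightness enters only through the next lemma.

\begin{lemma}
\label{lem:three}
If $x$ and $y$ are two apart in a geodesic multipath then $\partial F(x, y)$ is $3$--guided by $x$ and $y$.
\end{lemma}

\begin{proof}
Let $\ell_1, \ell_2, \ell_3$ be consecutive along an edge.
On at least one side, say that of $\ell_3$, the line $\ell_2$ borders a lift of $F = F(x, y)$.
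The segment of the edge from $\ell_2$ to $\ell_3$ projects to an essential arc of $F$.
As $x \cup y$ fills $F$, this segment meets a line of $x$ or $y$.
That line crosses no $\ell_i$, so it lies in the band.
\end{proof}

Put $C = 2\zeta + 5$, $H = C^{21}$ and $K = 9H^2 C^{9H}$.

\begin{theorem}
\label{thrm:guided}
Every term of a tight geodesic $a = v_0, \ldots, v_n = b$ is $K$--guided by $a$ and $b$.
\end{theorem}

We fix this tight geodesic for the rest of the section.

\subsection{Returns}

Let $B$ be a band and let $\tg$ be a segment of an edge joining its outer lines.
This projects to an embedded arc $\gamma$ in $S$.
For a multicurve $x$, let $m(x)$ be the number of lines of $x$ lying in $B$.
When $m(x) > 0$, let $\tg_x \subseteq \tg$ be the shortest segment meeting all of them, and let $\gamma_x$ be its projection.
Then:
\begin{equation}
\label{eq:inside}
\text{a line that meets $\tg_x$ and crosses no line of $x$ lies in $B$.}
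\end{equation}

A \emph{return} of $x$ is a subarc of $x$ that meets $\gamma_x$ exactly in its endpoints.
Collapsing $\gamma_x$ to a point turns the returns into the petals of an embedded rose.
Let $U(x)$ be the set of curves that are homotopic to a closed path of length one or two in this rose, and put $U(x) = \emptyset$ if $m(x) = 0$.
When $x = v_j$ we write $m_j$, $\gamma_j$ and $U_j$.

\begin{lemma}
\label{lem:close}
If $c \in U_j$ then $\iota(c, v_{j \pm 1}) \leq 2m_{j \pm 1}$.
Also, $U_j \cup U_{j+1}$ has diameter at most five in $\calC(S)$.
\end{lemma}

\begin{proof}
The curve $c$ is homotopic to a loop made of at most two returns of $v_j$ and two segments of $\gamma_j$.
The returns miss $v_{j \pm 1}$, and by \eqref{eq:inside} each segment meets it at most $m_{j \pm 1}$ times.

Let $x = v_j \cup v_{j+1}$.
By \eqref{eq:inside}, every return of $v_j$ or $v_{j+1}$ is a return of $x$.
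Two closed paths of length at most two in the rose of $x$ can be drawn parallel along the petals, each crossing a disc about the vertex in at most two chords.
So they cross at most four times, and (F1) applies.
\end{proof}

\begin{lemma}
\label{lem:shared}
Suppose that $w \geq 2$ and $m_j \geq Cw$.
Then there are a curve $c$ and a band $B'$ of $v_j$ of width $w$, whose lines lie in $B$, such that $c \in U_k$ whenever a line of $v_k$ lies in $B'$.
\end{lemma}

\begin{proof}
\emph{The band.}
The $m_j$ points of $v_j \cap \gamma_j$ divide $\gamma_j$ into \emph{gaps}, each having two sides.
Cut $S$ along $v_j \cup \gamma_j$, and let $s(X)$ be the number of gap sides on the boundary of a piece $X$.
Cutting along a gap raises the Euler characteristic by one, so
\[ \sum_X \bigl( s(X) - 2\chi(X) \bigr) = -2\chi(S) = 2\zeta/3. \]
Geodesics bound no discs or bigons, so every disc has $s(X) \geq 2$.
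The discs with $s(X) = 2$, the \emph{rectangles}, contribute zero and every other piece contributes at least $s(X)/3$.
Thus at most $2\zeta$ gap sides are not on rectangles.
At most two rectangles have an endpoint of $\gamma_j$ in the interior of one of their $v_j$--sides, and we discard these too.

All but at most $2\zeta + 4 = C - 1$ gaps now have a rectangle on both sides.
So there are $w$ consecutive points with only such gaps between them.
Let $B'$ consist of the corresponding lines.
The rectangles fit together side by side.
Hence these lines all next meet the same lift $g_+\tg_j$ of $\gamma_j$ in one direction, and the same lift $g_-\tg_j$ in the other.
Moreover, the quadrilateral $Q$ bounded by these two lifts and the outer lines of $B'$ meets no lift of $\gamma_j$ other than $\tg_j$ and $g_\pm\tg_j$.

\emph{The curve.}
A line of $B'$ crosses two of these three lifts in the same direction.
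The deck transformation taking one to the other is hyperbolic, either because it preserves the line or by Remark~\ref{rem:hyperbolic}.
So $\langle g_+, g_- \rangle$ contains a hyperbolic element.
Now $g_+$ and $g_-$ are represented by petals of the rose of $v_j$.
If one of these is non-peripheral, let it be $c$.
Otherwise they bound once-punctured discs, which are not nested because $\langle g_+, g_- \rangle$ is not parabolic.
In that case let $c$ be the boundary of a neighbourhood of the union of these discs.
In both cases $c$ is an essential curve and a word of length at most two in $g_+$ and $g_-$.

\emph{Trapped lines.}
Let $\beta$ be a line of $v_k$ lying in $B'$.
The outer lines of $B'$ lie in $B$, $g_+B$ and $g_-B$, so $\beta$ does too.
Thus $\beta$ meets $\tg_k$ and $g_\pm\tg_k$.
It remains to show that it meets no other lift $f\tg_k$ inside $Q$, for then $g_+$ and $g_-$ are represented by returns of $v_k$ and $c \in U_k$.

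Suppose that it does, so that $\beta$ lies in $fB$.
Travel along $f\tg$ from $\beta$ to $f\tg_j$, which is disjoint from $Q$.
Distinct edges are disjoint, so before arriving we leave $Q$ through an outer line $\ell$ of $B'$.
This line crosses neither $\beta$ nor any line of $v_j$, so it is between two lines lying in $fB$.
Hence $\ell$ lies in $fB$.
But $\ell$ is a line of $v_j$ that misses $f\tg_j$, which is a contradiction.
\end{proof}

\subsection{Empty bands}

Call a band \emph{empty} if no line of $a$ or $b$ lies in it.
If $B$ is empty then $m_0 = m_n = 0$, and any band whose lines lie in $B$ is also empty.

\begin{lemma}
\label{lem:spread}
Let $B$ be an empty band of $v_i$ of width at least $C^k$, where $k \geq 2$.
Then there are $k$ consecutive indices $j$, including $i$, with $m_j > 0$.
\end{lemma}

\begin{proof}
As $B$ is empty we have $0 < i < n$, so the case $k = 2$ follows from Lemma~\ref{lem:three}.
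Suppose that the statement holds for $k$ and that $B$ has width at least $C^{k+1}$.
Lemma~\ref{lem:shared} gives a curve $c$ and a band $B'$ of $v_i$ of width $C^k$.
By induction, lines of $k$ consecutive terms $v_p, \ldots, v_q$, including $v_i$, lie in $B'$.
Therefore $0 < p < q < n$ and $c \in U_p \cap U_q$.
The terms $v_{p-1}$ and $v_{q+1}$ are at least three apart, so $c$ crosses one of them.
By Lemma~\ref{lem:close}, either $m_{p-1} > 0$ or $m_{q+1} > 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thrm:guided}]
Suppose that $B$ is an empty band of $v_i$ of width $K$.
Call an index $j$ \emph{heavy} if $m_j \geq H$.
We find a long run of heavy indices and then a shortcut across it.

Divide $B$ into $9H^2$ disjoint bands of width $C^{9H}$.
Lemma~\ref{lem:spread} assigns to each an interval of $9H$ indices containing $i$.
There are at most $9H$ such intervals, so one is assigned at least $H$ times, and all of its indices are heavy.
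Extend it to a maximal run $p, \ldots, q$ of heavy indices.
Then $0 < p \leq q < n$ and $s = q - p + 1 \geq 9H$.

For each $j$ in this run, apply Lemma~\ref{lem:shared} with $w = C^{20}$, and then Lemma~\ref{lem:spread} to the resulting band.
We obtain an interval $I_j \ni j$ of twenty indices and a curve $c_j$ that belongs to $U_k$ for every $k \in I_j$.
Choose a minimal family of these intervals covering the run, say with $r$ members.
No index is in three of them, so $20r \leq 2(s + 38)$.

Successive members of the family overlap or abut, so their curves are at most five apart by Lemma~\ref{lem:close}.
Since $p - 1$ is not heavy, the same lemma and (F1) show that any curve of $U_p$ is within $2H - 1$ of $v_{p-1}$.
The same holds for $U_q$ and $v_{q+1}$.
Therefore
\[ s + 1 = d(v_{p-1}, v_{q+1}) \leq 2(2H - 1) + 5(r - 1) \leq 4H + 12 + s/2. \]
This gives $s \leq 8H + 22 < 9H$, a contradiction.
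\end{proof}

\section{Records}
\label{sec:records}

We now fix $w \geq 2$ and show how to list, in polynomial time, the components of all multicurves that are $w$--guided by a given pair.
(See Algorithm~\ref{alg:candidates}.)
The curve graph plays no part in this section.

A \emph{crossing} of a multicurve $c$ is a point of $c \cap \calT$ together with a direction along $c$.
The crossings of a given edge in a given direction form a \emph{block}, which we order from left to right.
Each of the $2\zeta$ blocks splits into two possibly empty \emph{cells}: first the crossings that turn left in the next triangle, and then those that turn right.
Number the crossings $1, \ldots, N$, block by block, and let $\phi$ send each crossing to the next one along $c$.
As $S$ is orientable, $\phi$ is a translation on each cell.

\begin{definition}
Let $z_0, z_1, \ldots$ be an orbit of $\phi$.
The \emph{vector} of the term $z_t$ counts how many of $z_1, \ldots, z_t$ are on each edge of $\calT$.
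The term $z_t$ is:
\begin{itemize}
\item a \emph{record} if it is strictly to the left of all earlier terms in its cell, or strictly to the right of all of them, and
\item \emph{spiralling} if, for some $s < t$, the sequence of cells of $z_s, \ldots, z_{t + 2w(t-s)}$ has period $t - s$.
\end{itemize}
\end{definition}

On the torus, the spiralling records correspond to intermediate fractions that are far from the next convergent.
There may be exponentially many of them, but the other records are few.

\subsection{Euclid's algorithm}

\begin{lemma}
\label{lem:euclid}
Given a multicurve $c$, one can compute in polynomial time a set $R_w(c)$ of $O(\|c\|)$ vectors containing the unit vectors, and the vector of every non-spiralling record of every orbit that starts at an end of a cell.
\end{lemma}

\begin{proof}
There are boundedly many choices for $z_0$, for the cell of the record and for its side, so fix these.
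Rotate, and if necessary reverse, the numbering so that it begins at this side of this cell.
The records we want are then \emph{minima}, that is, terms smaller than all earlier terms.
After dividing at most one cell in two, $\phi$ is a translation on each of at most $4\zeta + 1$ intervals.

We repeatedly decrease $N$, keeping track of the first return map $\psi$ of $\phi$ to $[1, N]$.
We store it as a partition of $[1, N]$ into intervals, called \emph{strips}.
The points of a strip pass through the same cells before returning and are translated by the same amount.
We store this amount and the vector of the journey.
We also store the first term $z$ of the orbit that is in $[1, N]$, with its vector.
This term is a minimum and all later minima are on its $\psi$--orbit.
We output the vector of every value that $z$ takes.

Let $J$ be the longer of the strips containing $N$ and $\psi^{-1}(N)$, and let $\lambda$ be its length.
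One step replaces $N$ by $N' = N - \lambda$.
There are three cases.
\begin{enumerate}[(1)]
\item The map $\psi$ fixes $J$.
We delete $J$.
If $z \in J$ then there are no more minima and we stop.

\item We have $J = (N', N]$ and $\psi(x) = x - \theta$ on $J$, where $\theta > 0$.
The images of the other strips meet $J$ in its last $\min(\theta, \lambda)$ points.
Such a point $x$ needs $\lceil (x - N')/\theta \rceil$ more applications of $\psi$ to reach $[1, N']$.
So $J$ disappears, and at most one other strip must be cut in two.
If one is cut, its right piece has length $\mu_1 \leq \lambda$, and its left piece, of length $\mu_2$, has new image ending at $N'$.

If $z \in J$ then the next minima are $z - \theta, \ldots, z - r\theta$, where the last is the first outside $J$ and is the new value of $z$.
Each is reached from the one before through the same cells, so all but the last $2w + 1$ are spiralling.
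We output the vectors of these last ones.

\item We have $\psi(J) = (N', N]$ and $\psi(x) = x + \theta$ on $J$, where $\theta > 0$.
We update the strips by applying (2) to $\psi^{-1}$.
If $z > N'$ then its $\psi$--orbit increases in steps of $\theta$ for as long as it is in $J$, and then drops into $[1, N']$.
This gives the next minimum, which is the new value of $z$.
\end{enumerate}
Each step takes boundedly many arithmetic operations on integers of $O(\|c\|)$ digits.

To count the steps, let $\Pi$ be the product of the lengths of the strips and consider $\Pi^2/\lambda \geq 1$.
A step that cuts no strip lowers the number of strips and does not increase this quantity.
A step that cuts a strip preserves the number of strips, and the next value $\lambda'$ of $\lambda$ is at least $\mu_2$.
It therefore multiplies $\Pi^2/\lambda$ by
\[ \frac{\mu_1\mu_2}{(\mu_1 + \mu_2)^2} \cdot \frac{\mu_1}{\lambda} \cdot \frac{\mu_2}{\lambda'} \leq \frac{1}{4}. \]
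So there are $O(\|c\|)$ steps.
\end{proof}

\subsection{Guided multicurves}

\begin{proposition}
\label{prop:sums}
If $v$ is $w$--guided by $a$ and $b$ then $2\calT(v)$ is a sum of at most $6\zeta w$ vectors from $R_w(a) \cup R_w(b)$.
\end{proposition}

\begin{proof}
A \emph{window} is a set of $w$ consecutive crossings of $v$ in one block.
If a window is contained in a cell then $\phi$ carries it to another window.
This cannot go on periodically, since distinct lines do not cross the same bi-infinite sequence of edges.
So the windows are partitioned into maximal \emph{runs}.
The last window of a run meets both cells of its block, so there are at most $2\zeta w$ runs.

The vector $2\calT(v)$ counts the crossings on each edge.
All but at most $2\zeta w$ crossings are the leftmost crossing of a window, and we account for the exceptions with unit vectors.
It therefore suffices to show that the vector counting the edges visited by a run is a sum of at most two listed vectors.
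A run with one window gives a unit vector, so consider a longer one.

\emph{Splitting the run.}
Lift the run to a directed band $\ell_1, \ldots, \ell_w$, numbered from the left.
By maximality, the edges $e_0, \ldots, e_t$ of the lifted run are exactly those crossed by both $\ell_1$ and $\ell_w$.
After $e_t$, the line $\ell_1$ turns left and $\ell_w$ turns right.
Some line $\beta$ of $a$ or $b$, say of $b$, lies in the band and so crosses $e_0, \ldots, e_t$.
Let $\beta'$ be the leftmost line of $b$ that crosses all these edges, and let $z_0, \ldots, z_t$ be the corresponding crossings of $b$.

Some $z_j$ with $j < t$ is at the left end of its cell, since otherwise the left neighbour of $\beta'$ would make the same turns.
Following the same arc backwards, the reverse of $z_{j+1}$ is at the right end of its cell.
We will show that $z_t$ is a non-spiralling record of the orbit starting at $z_j$.
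The argument uses only that $\beta'$ crosses $e_0, \ldots, e_t$.
So it shows equally that the reverse of $z_0$ is a non-spiralling record of the orbit starting at the reverse of $z_{j+1}$.
The vectors of these two records count $e_{j+1}, \ldots, e_t$ and $e_j, \ldots, e_0$, which will complete the proof.

\emph{The term $z_t$ is a record.}
By symmetry we may assume that $\beta'$ turns left after $e_t$.
Suppose that $s < t$ and that $z_s$ is in the cell of $z_t$.
Let $h$ be the deck transformation taking $e_s$ to $e_t$.
The whole band turns left after $e_s$, so $h\ell_w$ turns left after $e_t$ and is strictly to the left of $\ell_w$.
Windows consist of consecutive crossings, so $h\ell_1$ is also strictly to the left of $\ell_1$.
By Remark~\ref{rem:hyperbolic}, $h$ is hyperbolic, with attracting fixed point to the left of $\ell_1$ and repelling fixed point to the right of $\ell_w$.
Hence $\beta$ crosses the axis of $h$, and $h\beta$ is strictly to the left of $\beta$.
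Along $e_t$, the line $h\beta'$ is as many places to the left of $h\beta$ as $\beta'$ is to the left of $\beta$.
So $h\beta'$ is strictly to the left of $\beta'$, that is, $z_s < z_t$.

\emph{The term $z_t$ is not spiralling.}
Suppose that it is, with period $t - s$, and let $h$ be as above.
By Remark~\ref{rem:hyperbolic}, $\beta'$ also crosses the axis of $h$.
For disjoint lines crossing this axis, write $\ell < \ell'$ if $\ell$ is on the attracting side of $\ell'$.
This partial order is invariant under $h$, and is total on the lines of any one multicurve that cross the axis.
The $\ell_i$ are consecutive among the lines of $v$, so $h^{w-1}\ell_w \leq \ell_1$.
In particular
\[ h^{-w}\beta \geq h^{-w}\ell_1 \geq \ell_w. \]
By periodicity, $h^{-2w}\beta'$ crosses $e_t$ and turns left.
As $\ell_w$ turns right there, we cannot have $h^{-2w}\beta' \geq \ell_w$.
So $h^{-2w}\beta' < h^{-w}\beta$, and therefore
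\[ \beta' < h^w\beta \leq h^w\ell_w \leq h\ell_1 < h\ell_w < \ell_w. \]
Thus $h\ell_1$ and $h\ell_w$ are between $\beta'$ and $\ell_w$, and so both cross $e_0, \ldots, e_t$.
But the only edges that they both cross are $he_0, \ldots, he_t$.
Hence $h$ permutes a finite set of edges, which is impossible.
\end{proof}

Theorem~\ref{thrm:guided}, Lemma~\ref{lem:euclid} and Proposition~\ref{prop:sums} together prove Theorem~\ref{thrm:sums}, with $R = R_K$ and $W = 6\zeta K$.
As $w$ is fixed there are only polynomially many sums to try, so (F3) gives:

\begin{corollary}
\label{cor:candidates}
Algorithm~\ref{alg:candidates} takes polynomial time.
Its output $V_w(a, b)$ contains every component of every multicurve that is $w$--guided by $a$ and $b$. \qed
\end{corollary}

\begin{algorithm}[ht]
\caption{Candidate curves}
\label{alg:candidates}
\begin{algorithmic}
\Require{Edge vectors of multicurves $a$ and $b$.}
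\Ensure{The set of curves $V_w(a, b)$.}
	\State $R \gets R_w(a) \cup R_w(b)$ \Comment{Lemma~\ref{lem:euclid}.}
	\State $V \gets \emptyset$
	\ForAll {sums $u$ of at most $6\zeta w$ vectors from $R$}
		\If {$u/2$ is the vector of a normal system}
			\State add its non-peripheral components to $V$ \Comment{(F3).}
		\EndIf
	\EndFor
	\State \Return $V$
\end{algorithmic}
\end{algorithm}

\section{Geodesics}
\label{sec:geodesics}

Here we combine the two previous sections to prove Theorem~\ref{thrm:main}.
(See Algorithm~\ref{alg:geodesic}.)

By (F2) there is a tight geodesic from $a$ to $b$.
By Theorem~\ref{thrm:guided} and Corollary~\ref{cor:candidates}, all components of its terms are in $V_K(a, b)$.
Hence a shortest path from $a$ to $b$ in the subgraph spanned by $V_K(a, b)$ is a geodesic of $\calC(S)$.
We can build this subgraph using (F3), and search it, in polynomial time.

\subsection{Tight geodesics}

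The same list of candidates allows us to tighten.

\begin{lemma}
\label{lem:boundary}
If $x$ and $y$ are two apart in a geodesic multipath then $\partial F(x, y)$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
Write $F = F(x, y)$.
Greedily choose a maximal family $P \subseteq V_3(x, y)$ of curves that are disjoint from each other and from $x \cup y$.
The components of $\partial F$ are in $V_3(x, y)$ by Lemma~\ref{lem:three}, and they cross no curve that is disjoint from $x \cup y$.
So $\partial F \subseteq P$, and $F$ is the component of $S - P$ containing $x$.
Therefore $\partial F$ consists of the curves of $P$ that share a complementary region of $P \cup x$ with a component of $x$.
We find these by (F3).
\end{proof}

Starting from a geodesic, tighten at all odd indices and then at all even indices.
By (F2) the result is a tight geodesic.
The operations within a round do not depend on each other and there are only two rounds, so all sizes remain polynomial.

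\subsection{Closed surfaces}
\label{sub:closed}

Now let $S$ be closed, of genus $g \geq 2$.
Multicurves are given by normal coordinates on a triangulation with a single vertex $o$, which is an ideal triangulation of $S - o$.
As in \cite{BW}, we need a way to decide on which side of $o$ a curve should pass.
We use Lackenby's theorem that the intersection number of two normal multicurves on a closed orientable surface can be computed in polynomial time \cite[Theorem~1.1]{Lackenby}.

\begin{lemma}
\label{lem:closed}
There is a hyperbolic metric on $S$ for which the geodesic representative $c^*$ of every multicurve $c$ misses $o$, and the edge vector of $c^*$ in $S - o$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
Fix a pants decomposition.
As the cuff lengths tend to zero, each pair of pants converges to a thrice-punctured sphere, whose only complete simple geodesics are six ideal arcs.
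Place $o$ in one pair of pants, away from these six model arcs, and fix sufficiently short cuffs.
Then any arc in which a simple closed geodesic crosses a pair of pants stays close to one model arc outside thin collars of the cuffs.
So $c^*$ misses $o$ and is isotopic in $S - o$ to the standard Dehn--Thurston representative of $c$, made from model arcs by twisting in the collars.

These representatives are carried by finitely many train tracks in $S - o$.
Their edge vectors are therefore a fixed piecewise linear function of their Dehn--Thurston coordinates \cite{PH}.
Those coordinates are in turn a fixed piecewise linear function of the intersection numbers of $c$ with $9g - 9$ fixed curves \cite[Expos\'e~6]{FLP}, which Lackenby's algorithm computes.
\end{proof}

The map $c \mapsto c^*$ from $\calC(S)$ to $\calC(S - o)$ preserves disjointness.
So does its left inverse, which forgets $o$.
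Hence forgetting $o$ turns a geodesic from $a^*$ to $b^*$ in $\calC(S - o)$ into a geodesic from $a$ to $b$ in $\calC(S)$.

Lemma~\ref{lem:boundary} also carries over.
The multicurves $x^*$ and $y^*$ are in minimal position on both surfaces, and a simple loop is essential and non-peripheral in $S - o$ exactly when it is essential in $S$.
So we obtain $\partial F(x, y)$ by computing $\partial F(x^*, y^*)$ in $S - o$, forgetting $o$ and removing repeated components, which Lemma~\ref{lem:closed} detects.
This completes the proof of Theorem~\ref{thrm:main}:

\begin{corollary}
Whether $S$ is closed or punctured, Algorithm~\ref{alg:geodesic} is correct and its running time is polynomial in $\|a\| + \|b\|$. \qed
\end{corollary}

\begin{algorithm}[ht]
\caption{Searching and tightening}
\label{alg:geodesic}
\begin{algorithmic}
\Require{Edge vectors of curves $a$ and $b$.}
\Ensure{A tight geodesic with endpoints $a$ and $b$.}
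	\State $V \gets V_K(a, b)$ \Comment{If $S$ is closed, use $a^*$ and $b^*$ in $S - o$.}
	\State $v_0, \ldots, v_n \gets$ a shortest path in $V$ from $a$ to $b$ \Comment{Then forget $o$.}
	\ForAll {$0 < i < n$, odd values first}
		\State $v_i \gets \partial F(v_{i-1}, v_{i+1})$ \Comment{Lemma~\ref{lem:boundary}.}
	\EndFor
	\State \Return $v_0, \ldots, v_n$
\end{algorithmic}
\end{algorithm}

\section{Asymptotic translation lengths}
\label{sec:translation}

We end with the application to mapping classes from \cite[Section~4]{BW}; see also \cite[Section~7]{Shackleton}.
Let $\tau(f) = \lim_k d(c, f^k c)/k$, where $c$ is a fixed curve.
For this application only, we quote three deeper results:
\begin{itemize}
\item $\calC(S)$ is hyperbolic \cite[Theorem~1.1]{MMI},
\item $\tau(f) > 0$ exactly when $f$ is pseudo-Anosov \cite[Proposition~4.6]{MMI}, and
\item $D\tau(f)$ is always an integer, for some $D = D(S) \geq 1$ \cite[Corollary~1.5]{BowditchTight}.
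\end{itemize}
Choose $\delta$ so that triangles are $\delta$--thin and the Gromov product $(\cdot\,|\,\cdot)$ satisfies the four-point inequality with constant $\delta$.
The following estimate is standard.

\begin{lemma}
\label{lem:translation}
Let $d_k = d(c, f^k c)$.
Then $\tau(f)$ is within $2\delta$ of $\max(0, d_2 - d_1)$.
\end{lemma}

\begin{proof}
Let $\rho = (c \,|\, f^2 c)_{fc}$, so that $d_2 - d_1 = d_1 - 2\rho$.
By thinness, $f$ moves the midpoint of a geodesic from $c$ to $fc$ by at most $\max(0, d_1 - 2\rho) + \delta$.
This gives the upper bound.

For the lower bound we may assume that $d_1 - 2\rho > 2\delta$.
Then $(c \,|\, f^{k+1}c)_{f^k c} \leq \rho + \delta$ for all $k \geq 1$.
Indeed, this bound for $k - 1$ gives $(c \,|\, f^{k-1}c)_{f^k c} \geq d_1 - \rho - \delta > \rho + \delta$, and the four-point inequality then gives the bound for $k$.
Hence $d_{k+1} \geq d_k + d_1 - 2\rho - 2\delta$.
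\end{proof}

\begin{corollary}[Bell--Webb]
For a word $f$ in a fixed finite generating set of $\Mod(S)$, both $\tau(f)$ and the Nielsen--Thurston type of $f$ can be found in time polynomial in the length of the word.
\end{corollary}

\begin{proof}
Each generator acts on edge vectors by a fixed piecewise linear map, so images of curves can be computed in polynomial time.
Fix an integer $M > 4\delta D$.
Use Theorem~\ref{thrm:main} to evaluate
\[ \frac{1}{M} \max\bigl(0,\, d(c, f^{2M}c) - d(c, f^M c)\bigr). \]
By Lemma~\ref{lem:translation} applied to $f^M$, the nearest multiple of $1/D$ is $\tau(f)$.
This decides whether $f$ is pseudo-Anosov.
Finally, let $L$ be a common multiple of the orders of the periodic elements of $\Mod(S)$.
Then $f$ is periodic exactly when $f^L$ fixes both curves of a fixed filling pair.
\end{proof}

\end{document}
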